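\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LC}{{}^g\nabla}
\newcommand{\pz}{\partial_z}
\newcommand{\pzb}{\partial_{\bar z}}

\title[Classifying minimal Lagrangian connections]{A Short Proof of the Classification of\\ Minimal Lagrangian Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mettler's classification of the minimal Lagrangian connections on a compact oriented surface of negative Euler characteristic. Minimality amounts to the vanishing of the mixed Christoffel symbols in a holomorphic coordinate, the structure equations follow from one differentiation, and the remaining scalar equation is solved by the contraction principle. As a by-product, we show that a projective structure on such a surface contains at most one minimal Lagrangian connection.
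\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\Sigma$ be a compact oriented surface with $\chi(\Sigma)<0$. Labourie~\cite{Lab} and Loftin~\cite{Lof} parametrised the properly convex projective structures on $\Sigma$ by conformal structures together with holomorphic cubic differentials. The link between the two is Wang's equation $K_g=-1+2|C|_g^2$, see~\cite{Wang}.

In~\cite{Met}, Mettler extended this picture to projective structures that need not be flat. By a construction of Dunajski--Mettler~\cite{DM}, a torsion-free connection $\nabla$ on $T\Sigma$ equips $T^*\Sigma$ with a split-signature metric $h_\nabla$ and a symplectic form $\Omega_\nabla$. One calls $\nabla$ \textit{minimal Lagrangian} if the zero section is minimal for $h_\nabla$ and Lagrangian for $\Omega_\nabla$. The area of the zero section, denoted by $\Area(\nabla)$, is then at least $-2\pi\chi(\Sigma)$, and $\nabla$ is called \textit{area minimising} if equality holds.

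\subsection{Minimal Lagrangian connections}

A minimal Lagrangian connection on $T\Sigma$ determines a Riemannian metric $g=-\Ric(\nabla)$, a $1$-form $\beta$ and a cubic differential $C$, that is, a smooth section of the third power of the canonical bundle of $(\Sigma,[g])$. The last two are the components of the tensor $\nabla-\LC$, where $\LC$ is the Levi-Civita connection of $g$. Our aim is to prove the main result of~\cite{Met}:

\begin{thm}[Mettler]\label{thm:main}
On a compact oriented surface $\Sigma$ with $\chi(\Sigma)<0$ the following holds.
\begin{itemize}
\item[(i)] The map $\nabla\mapsto([g],\beta)$ is a bijection from the area minimising minimal Lagrangian connections onto the pairs formed by a conformal structure and a closed $1$-form.
\item[(ii)] The map $\nabla\mapsto([g],C)$ is a bijection from the remaining minimal Lagrangian connections onto the pairs formed by a conformal structure and a cubic differential $C\not\equiv0$ such that $\bar\partial C=(\beta-\ii\star_g\beta)\otimes C$ for some closed $1$-form $\beta$.
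\end{itemize}
\end{thm}

The proof has three steps. First, a single Christoffel symbol of $h_\nabla$ shows that minimality means $\tr_g(\nabla-\LC)=0$, or $\nabla_{\pzb}\pz=0$ in a holomorphic coordinate. Second, such a connection has only two complex coefficients, and differentiating them once gives the structure equations. Third, the equation for the conformal factor of $g$ is the fixed point equation of a contraction in the supremum norm, which gives existence and uniqueness together.

The first two steps replace the moving frame computations of~\cite[\S\S3--5]{Met}. In particular, we need neither the full Levi-Civita connection of $h_\nabla$, nor the decomposition of $\nabla\Ric(\nabla)$, nor the Liouville curvature. The third step replaces the variational argument of~\cite[\S7]{Met}, which rests on uniformisation, the Moser--Trudinger inequality, and the coercivity and convexity of a functional. The only analysis we quote is the linear theory of the Laplacian.

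\subsection{Related work}

The structure equations and the area formula below are due to Mettler~\cite{Met}, as is the argument that $C$ determines $\beta$. We reprove all three. The second fundamental form of the zero section was expressed through derivatives of the curvature in~\cite{Met} and, for a larger class of geometries, by \v{C}ap--Mettler~\cite{CM}. For half-dimensional submanifolds of para-K\"ahler manifolds, Dorfmeister--Hildebrand--Kobayashi~\cite[\S3]{DHK} identify the second fundamental form with a difference of connections. Lemma~\ref{lem:min} is the analogue for $(h_\nabla,\Omega_\nabla)$, which in general is only almost para-K\"ahler.

Computing in a holomorphic coordinate is customary for affine spheres~\cite{Wang,Lof}. The coefficients $a,b$ in \S\ref{sec:struc} are the local form of the complex data that Mettler--Paternain~\cite{MP2} attach to a projective structure. The same authors~\cite{MP1} parametrise solutions of closely related equations by algebraic means, but their parameters differ from those of Theorem~\ref{thm:main}.

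The scalar equation can also be treated with sub- and supersolutions, see Fox~\cite[\S9]{Fox}. Our normalisation by a Poisson equation and our iteration map are the classical ones of that method, compare Kazdan--Warner~\cite{KW}. We use the elementary fact that this map is a contraction when the nonlinearity has positive derivative. This makes monotone sequences, the compactness argument for their convergence and a separate uniqueness proof unnecessary.

\section{Preliminaries}

Surfaces are connected, oriented and without boundary, and connections are torsion-free connections on the tangent bundle. Everything is smooth unless stated otherwise, and repeated indices are summed. We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
\[
\Ric(\nabla)(X,Y)=\tr\big(Z\mapsto R(Z,X)Y\big),
\]
and we write $\Ric^{\pm}(\nabla)$ for the symmetric and anti-symmetric parts.

\subsection{The cotangent bundle}

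Let $(x^i)$ be local coordinates on $\Sigma$ and $(x^i,\xi_i)$ the induced coordinates on $T^*\Sigma$. Let $\Gamma^k_{ij}$ be the Christoffel symbols of $\nabla$ and $R_{ij}$ the components of its Ricci tensor. In these coordinates the definition of the metric in~\cite[\S2.3]{Met} reads
\begin{equation}\label{eq:h}
h_\nabla=\dd\xi_i\circ\dd x^i-\big(\Gamma^k_{ij}\xi_k+\xi_i\xi_j+R_{ij}\big)\,\dd x^i\circ\dd x^j,
\end{equation}
where $\mu\circ\nu=\frac12(\mu\otimes\nu+\nu\otimes\mu)$. The form $\Omega_\nabla$ is the sum of $\dd\xi_i\wedge\dd x^i$ and the pullback of $\frac13\Ric^-(\nabla)$. Hence the zero section is Lagrangian exactly when $\Ric(\nabla)$ is symmetric, and its induced metric is $-\Ric^+(\nabla)$. \textit{Minimal} means that this metric is non-degenerate and the mean curvature vector vanishes.

\subsection{Holomorphic coordinates}

Let $g=\lambda|\dd z|^2$ be a Riemannian metric, written in a holomorphic coordinate $z$. We extend all tensors complex-linearly and denote partial derivatives by subscripts. Then $g(\pz,\pz)=0$ and $g(\pz,\pzb)=\lambda/2$, and the Levi-Civita connection and Gauss curvature are given by
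\begin{equation}\label{eq:LC}
\LC_{\pzb}\pz=0,\qquad \LC_{\pz}\pz=(\log\lambda)_z\,\pz,\qquad K_g=-\frac2\lambda(\log\lambda)_{z\bar z}.
\end{equation}
For a real $1$-form $\beta=p\,\dd z+\bar p\,\dd\bar z$ and a cubic differential $C=c\,\dd z^3$ we have
\begin{equation}\label{eq:forms}
\begin{aligned}
\beta-\ii\star_g\beta&=2\bar p\,\dd\bar z,&\qquad 4p_{\bar z}&=-\lambda\,(\delta_g\beta+\ii\star_g\dd\beta),\\
\bar\partial C&=c_{\bar z}\,\dd\bar z\otimes\dd z^3,& |C|_g^2&=\lambda^{-3}|c|^2,
\end{aligned}
\end{equation}
where $\star_g$ is the Hodge star and $\delta_g$ the co-differential. With $\Delta_g=-\delta_g\dd$ acting on functions, a conformal change $g=\ee^{2u}g_0$ gives
\begin{equation}\label{eq:conf}
K_g=\ee^{-2u}(K_{g_0}-\Delta_{g_0}u),\quad \delta_g\beta=\ee^{-2u}\delta_{g_0}\beta,\quad |C|^2_g=\ee^{-6u}|C|^2_{g_0}.
\end{equation}

\subsection{The Laplacian}

We use three textbook facts about the Laplacian $\Delta$ of a compact Riemannian surface, see~\cite{Aub,GT}.
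\begin{itemize}
\item[(L1)] Every smooth function with integral zero equals $\Delta v$ for some $v\in C^\infty(\Sigma)$.
\item[(L2)] For every constant $s>0$ the operator $1-s\Delta$ is bijective on $C^\infty(\Sigma)$.
\item[(L3)] If $w$ is continuous and the distribution $\Delta w$ lies in $C^m(\Sigma)$ for some $m\geqslant0$, then $w\in C^{m+1}(\Sigma)$.
\end{itemize}

\section{Submanifold theory of Lagrangian connections}

\begin{lem}\label{lem:min}
Suppose that $\Ric(\nabla)=\pm g$ for a Riemannian metric $g$. Then $\nabla$ is minimal if and only if $\tr_g(\nabla-\LC)=0$, that is,
\[
g^{ij}\big(\Gamma^k_{ij}-{}^g\Gamma^k_{ij}\big)=0,\qquad k=1,2.
\]
\end{lem}

\begin{proof}
Let $\mathrm D$ be the Levi-Civita connection of $h=h_\nabla$, and write $\partial_i=\partial/\partial x^i$ and $V^k=\partial/\partial\xi_k$. By~\eqref{eq:h}, the functions $h(\partial_i,V^k)=\frac12\delta^k_i$ are constant. Along the zero section, Koszul's formula therefore reduces to
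\[
2h(\mathrm D_{\partial_i}\partial_j,V^k)=-V^k\big(h(\partial_i,\partial_j)\big)=\Gamma^k_{ij}.
\]
The induced metric is $\mp g$, so the second fundamental form $\II$ of the zero section satisfies the Gauss formula $\mathrm D_{\partial_i}\partial_j={}^g\Gamma^l_{ij}\partial_l+\II(\partial_i,\partial_j)$. Hence
\[
2h\big(\II(\partial_i,\partial_j),V^k\big)=\Gamma^k_{ij}-{}^g\Gamma^k_{ij}.
\]
The normal vector $g^{ij}\II(\partial_i,\partial_j)$ is orthogonal to $\partial_1$ and $\partial_2$. It thus vanishes if and only if it is also orthogonal to $V^1$ and $V^2$.
\end{proof}

\section{Minimal Lagrangian connections}\label{sec:struc}

Fix a Riemannian metric $g=\lambda|\dd z|^2$. A connection is the same as a real symmetric tensor $A=\nabla-\LC$, and $\tr_gA=4\lambda^{-1}A(\pz,\pzb)$. If this trace vanishes, then $A$ is determined by the complex vector $A(\pz,\pz)$, which is arbitrary and which we write as
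\[
A(\pz,\pz)=-2p\,\pz+\frac c\lambda\,\pzb.
\]
Since $-2p=\dd z(A(\pz,\pz))$ and $c=2g(A(\pz,\pz),\pz)$, the expressions $\beta=p\,\dd z+\bar p\,\dd\bar z$ and $C=c\,\dd z^3$ are independent of the coordinate. By~\eqref{eq:LC}, the connections with $\tr_g(\nabla-\LC)=0$ therefore correspond bijectively to the pairs $(\beta,C)$ of a real $1$-form and a cubic differential, via
\begin{equation}\label{eq:con}
\nabla_{\pzb}\pz=0,\qquad\nabla_{\pz}\pz=a\,\pz+b\,\pzb,\qquad a=(\log\lambda)_z-2p,\quad b=\frac c\lambda.
\end{equation}

\begin{ppn}\label{ppn:struc}
Let $\varepsilon=\pm1$. The connection~\eqref{eq:con} satisfies $\Ric(\nabla)=\varepsilon g$ if and only if
\begin{gather}
K_g=\varepsilon+2|C|_g^2+\delta_g\beta,\label{eq:gauss}\\
\bar\partial C=(\beta-\ii\star_g\beta)\otimes C,\qquad\dd\beta=0.\label{eq:codazzi}
\end{gather}
\end{ppn}

\begin{proof}
As $\nabla$ is real, we have $\nabla_{\pzb}\pzb=\bar a\,\pzb+\bar b\,\pz$, and so
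\[
R(\pzb,\pz)\pz=\nabla_{\pzb}(a\,\pz+b\,\pzb)=(a_{\bar z}+|b|^2)\,\pz+(b_{\bar z}+\bar ab)\,\pzb.
\]
Taking traces and inserting~\eqref{eq:con}, \eqref{eq:LC} and~\eqref{eq:forms}, we obtain
\begin{align*}
\Ric(\nabla)(\pz,\pz)&=b_{\bar z}+\bar ab=\frac1\lambda\,(c_{\bar z}-2\bar pc),\\
\Ric(\nabla)(\pzb,\pz)&=-a_{\bar z}-|b|^2=\frac\lambda2\,\big(K_g-\delta_g\beta-2|C|_g^2-\ii\star_g\dd\beta\big).
\end{align*}
The other two components are the complex conjugates of these. So $\Ric(\nabla)=\varepsilon g$ holds exactly when the first line is $0$ and the second is $\varepsilon\lambda/2$. The first condition is the equation for $\bar\partial C$. The real and imaginary parts of the second are~\eqref{eq:gauss} and $\dd\beta=0$.
\end{proof}

\begin{rmk}
Without coordinates,~\eqref{eq:con} reads
\[
\nabla=\LC+g\otimes\beta^\sharp-\beta\otimes\Id-\Id\otimes\beta+\alpha,\qquad g(\alpha(X)Y,Z)=\operatorname{Re}C(X,Y,Z).
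\]
Thus $\beta$ and $C$ are the same as in the connection form of~\cite[\S5]{Met}.
\end{rmk}

\section{The case of negative Euler characteristic}

From now on $\Sigma$ is compact with $\chi(\Sigma)<0$.

\subsection{Classification}

We begin with the scalar equation.

\begin{lem}\label{lem:pde}
Let $g_0$ be a Riemannian metric on $\Sigma$ with Laplacian $\Delta$. If $f,\tau\in C^\infty(\Sigma)$ satisfy $\int_\Sigma f\,dA_{g_0}<0$ and $\tau\geqslant0$, then exactly one $u\in C^\infty(\Sigma)$ solves
\[
\Delta u=f+\ee^{2u}-\tau\ee^{-4u}.
\]
\end{lem}

\begin{proof}
Let $-k<0$ be the mean value of $f$, and use (L1) to solve $\Delta v=f+k$. For $w=u-v$ the equation becomes
\begin{equation}\label{eq:w}
\Delta w=F(\cdot,w),\qquad F(x,t)=\ee^{2(t+v(x))}-\tau(x)\ee^{-4(t+v(x))}-k.
\end{equation}
We have $F_t>0$, and $F(\cdot,-N)<0<F(\cdot,N)$ for all sufficiently large $N$. Fix any such $N$, choose $s>0$ with $sF_t\leqslant1$ on $\Sigma\times[-N,N]$, and put
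\[
\Phi(x,t)=t-sF(x,t).
\]
By compactness there is a constant $q<1$ with $0\leqslant\Phi_t\leqslant q$ on $\Sigma\times[-N,N]$. Also $\Phi(x,-N)>-N$ and $\Phi(x,N)<N$. Hence each $\Phi(x,\cdot)$ maps $[-N,N]$ into itself and is $q$-Lipschitz there.

By (L2) we may define $G=(1-s\Delta)^{-1}$ on $C^\infty(\Sigma)$. At a maximum point of $G\phi$ we have $G\phi=\phi+s\Delta G\phi\leqslant\phi$. Applying this to $\pm\phi$ gives $\|G\phi\|_\infty\leqslant\|\phi\|_\infty$. So $G$ extends by density to an operator of norm at most one on $C^0(\Sigma)$, and $(1-s\Delta)G\phi=\phi$ continues to hold in the sense of distributions.

It follows that $w\mapsto G\big(\Phi(\cdot,w)\big)$ is a contraction of the complete metric space $B_N=\{w\in C^0(\Sigma):\|w\|_\infty\leqslant N\}$, and so has a unique fixed point $w$. Applying $1-s\Delta$ shows that $w$ solves~\eqref{eq:w} as a distribution, and repeated use of (L3) shows that $w$ is smooth. Conversely, every smooth solution of~\eqref{eq:w} in $B_N$ is a fixed point. Any two smooth solutions lie in $B_N$ for large $N$, hence they agree.
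\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nabla$ be minimal Lagrangian. Its Ricci tensor is symmetric and non-degenerate. It is not Lorentzian, because a compact surface with $\chi(\Sigma)\neq0$ has no line field. So $\Ric(\nabla)=\varepsilon g$ for a Riemannian metric $g$ and a sign $\varepsilon$. By Lemma~\ref{lem:min} and Proposition~\ref{ppn:struc}, $\nabla$ has the form~\eqref{eq:con}, and $(g,\beta,C)$ solves~\eqref{eq:gauss} and~\eqref{eq:codazzi}. Integrating~\eqref{eq:gauss} with the Gauss--Bonnet theorem gives
\[
2\pi\chi(\Sigma)=\varepsilon\Area(\nabla)+2\int_\Sigma|C|_g^2\,dA_g.
\]
Therefore $\varepsilon=-1$ and $\Area(\nabla)\geqslant-2\pi\chi(\Sigma)$, with equality if and only if $C\equiv0$.

Conversely, let $(g,\beta,C)$ solve~\eqref{eq:gauss} and~\eqref{eq:codazzi} with $\varepsilon=-1$. The same two results show that~\eqref{eq:con} is a minimal Lagrangian connection with $\Ric(\nabla)=-g$. So $\nabla\mapsto(g,\beta,C)$ is a bijection onto the set of these solutions.

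The equations~\eqref{eq:codazzi} involve only the conformal class of $g$. Given $([g],\beta,C)$ satisfying them, pick any $g_0\in[g]$. By~\eqref{eq:conf}, the metric $\ee^{2u}g_0$ solves~\eqref{eq:gauss} with $\varepsilon=-1$ if and only if
\[
\Delta_{g_0}u=(K_{g_0}-\delta_{g_0}\beta)+\ee^{2u}-2|C|^2_{g_0}\ee^{-4u}.
\]
The term in brackets has integral $2\pi\chi(\Sigma)<0$, so Lemma~\ref{lem:pde} provides exactly one such $u$. Thus $\nabla\mapsto([g],\beta,C)$ is a bijection onto the triples satisfying~\eqref{eq:codazzi}. Restricting it to $C\equiv0$ proves (i).

For (ii) it remains to see that $([g],C)$ determines $\beta$ when $C\not\equiv0$. Locally $\beta=\dd r$ for a real function $r$, and then $c_{\bar z}=2\bar pc$ says that $\ee^{-2r}c$ is holomorphic. As $\Sigma$ is connected, the identity theorem shows that the zeros of $C$ are isolated. Away from them $\bar p=c_{\bar z}/(2c)$, which determines $\beta$ everywhere by continuity.
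\end{proof}

\subsection{Concluding remarks}

Mettler~\cite[\S7.2]{Met} suggested that a projective structure on $\Sigma$ might contain at most one minimal Lagrangian connection, and pointed to partial results in~\cite{Met2,MP2}. Lemma~\ref{lem:min} leads to a quick proof. The trace identity used below is the one behind~\cite[Proposition~3.2]{Met}, and what we add is the inequality between the arithmetic and geometric means.

\begin{ppn}\label{ppn:unique}
Projectively equivalent minimal Lagrangian connections on $T\Sigma$ are equal.
\end{ppn}

\begin{proof}
Let $\nabla$ and $\nabla'$ be two such connections, with Riemannian metrics $g=-\Ric(\nabla)$ and $g'=-\Ric(\nabla')$. By Weyl's characterisation of projective equivalence~\cite{Weyl}, we have $\nabla'=\nabla+\gamma\otimes\Id+\Id\otimes\gamma$ for a $1$-form $\gamma$. The standard transformation rule $R'_{ij}=R_{ij}+\nabla_j\gamma_i-2\nabla_i\gamma_j+\gamma_i\gamma_j$ gives, after symmetrising,
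\[
g'=g+\Sym\nabla\gamma-\gamma\otimes\gamma.
\]
By Lemma~\ref{lem:min}, $\tr_g\nabla\gamma=\tr_g\LC\gamma=-\delta_g\gamma$. The geometric mean of the two eigenvalues of $g'$ with respect to $g$ is at most their arithmetic mean, so
\[
\Area(\nabla')\leqslant\frac12\int_\Sigma\tr_gg'\,dA_g=\Area(\nabla)-\frac12\int_\Sigma|\gamma|_g^2\,dA_g.
\]
Exchanging the two connections gives $\Area(\nabla)\leqslant\Area(\nabla')$, and hence $\gamma=0$.
\end{proof}

\begin{rmk}
By work of Cheng--Yau and Loftin, see~\cite{Lof}, a properly convex projective structure on $\Sigma$ contains the Blaschke connection $\nabla$ of a hyperbolic affine sphere. With $g$ the Blaschke metric, this connection satisfies $\Ric(\nabla)=-g$ and the apolarity condition $\tr_g(\nabla-\LC)=0$. It is minimal Lagrangian by Lemma~\ref{lem:min}, and by Proposition~\ref{ppn:unique} it is the only such connection in its projective class. This recovers the application to convex projective surfaces given in~\cite{Met}.
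\end{rmk}

\end{document}
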